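\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xs}{\mathbf{x}}
\newcommand{\ys}{\mathbf{y}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\CFL}{\mathcal{CFL}}
\newcommand{\HFL}{\mathcal{HFL}}
\newcommand{\bCFL}{\boldsymbol{\mathcal{CFL}}}
\newcommand{\LCFL}{\mathbb{CFL}}
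\newcommand{\Cech}{\check{C}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\wt}{wt}

\title{Link lattice homology and link Floer homology, one cube at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Borodzik, Liu and Zemke that the link
Floer complex of a plumbed link in a rational homology sphere is equivalent, as
an absolutely graded $A_\infty$-module, to its link lattice complex. We deform
the link surgery complex using a third set of basepoints, and then build a map
to the lattice complex by extending it over one cube after another. No
connected sum formula for surgery complexes is used, and no holomorphic
triangle or higher polygon is computed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

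\subsection{Overview}

N\'emethi \cite{Nem08}, building on work of Ozsv\'ath and Szab\'o \cite{OS03},
attached to a plumbing tree a combinatorial invariant called lattice homology.
Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS14} found it as a page of the spectral
sequence of the Manolescu--Ozsv\'ath link surgery formula \cite{MO25}, and
Zemke \cite{Zem21} proved that it agrees with Heegaard Floer homology.
Borodzik, Liu and Zemke \cite{BLZ22} extended both the construction and the
comparison to links. The purpose of this paper is to give a simpler proof of
their theorem.

\subsection{The link lattice complex}

Let $\Gamma$ be a tree with vertex set $V=V_G\sqcup V_\uparrow$ and with integer
weights on $V_G$. Let $L_\Gamma\subseteq S^3$ be the connected sum of positive
Hopf links that has a component for each vertex and a clasp for each edge.
Surgery on the components in $V_G$ gives a $3$-manifold $Y$, in which the other
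$\ell=|V_\uparrow|$ components form a link $L$. Put $\F=\Z/2$ and
\[
R_\ell=\F[\sU_i,\sV_i: i\in V_\uparrow],\qquad
\mathbf{R}_\ell=\F[[\sU_i,\sV_i: i\in V_\uparrow]].
\]
We write $\CFL(Y,L)$ for the link Floer complex over $R_\ell$, $\bCFL(Y,L)$ for
its completion, and $\LCFL(\Gamma,V_\uparrow)$ for the link lattice complex,
which is recalled in Section~\ref{sec:lattice}.

\begin{thm}[{\cite[Theorems 1.1 and 5.1]{BLZ22}}]\label{thm:main}
If $Y$ is a rational homology sphere, then for every
$\mathfrak{s}\in\mathrm{Spin}^c(Y)$ there is an $\mathbf{R}_\ell$-linear
quasi-isomorphism
\[
\bCFL(Y,L,\mathfrak{s})\to \LCFL(\Gamma,V_\uparrow,\mathfrak{s})
\]
preserving the absolute Maslov and Alexander gradings. In particular, the two
complexes are homotopy equivalent as absolutely graded $A_\infty$-modules over
$\mathbf{R}_\ell$.
\end{thm}

There is no definiteness assumption, and the vertices in $V_\uparrow$ may have
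any valence. As in \cite{BLZ22}, the theorem implies that plumbed L-space links
have formal link Floer complexes. See Corollary~\ref{cor:formal}.

\subsection{Outline of the argument}

The surgery complex of $L_\Gamma$ can be laid out over the tiling of
$\R^{V_G}$ by unit cubes. Each top-dimensional cube carries a copy of
$\CFL(L_\Gamma)$, and its faces carry localizations of that copy. Replacing
each of these complexes by its homology gives the lattice complex. On a single
cube there is a quasi-isomorphism from the complex to its homology, so the
problem is to choose such maps compatibly.

We add the cubes in order of distance from the origin. At each step a map is
given on some facets of a cube, no two of them opposite, and has to be extended
to the cube. This becomes possible after a deformation with one parameter for
each edge of $\Gamma$. The deformed complex of maps is a tensor product over
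the edges, and passing to a facet in direction $i$ simply deletes the factors
of the edges at $i$. To extend a map, we put those factors back
(Proposition~\ref{prop:extend}).

The deformation comes from a third set of basepoints on a Heegaard diagram of
$L_\Gamma$. It extends to the whole surgery complex because it can be expressed
through boundaries on the $\alpha$-curves, and these curves never move.

\subsection{Relation to earlier work}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in
\cite{BLZ22}, which adapts \cite{Zem21}. It computes the surgery complex of
$L_\Gamma$. For this it needs the connected sum formula for surgery complexes,
the analysis of arc systems, and the surgery complex of the Hopf link, all from
the memoir \cite{Zem26}. The extra terms of the connected sum formula are then
removed by the methods of \cite{Zem21}, and homological perturbation finishes
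the argument.

We use none of these steps, nor the theorem of \cite{Zem21}. Besides the
foundations of link Floer homology \cite{OS08}, including its ordinary
K\"unneth formula, our input is the graded surgery formula for arbitrary links
\cite{MO25,Zem23}. This is also the starting point of \cite{BLZ22}.

Several ideas are borrowed. Lemma~\ref{lem:H} and
Proposition~\ref{prop:lattice} are due to \cite[Proposition 4.4]{OSS14} and
\cite[Section 5.2]{BLZ22}, and we reprove them. Projecting to the bottom of a
resolution in order to discard terms that raise its degree is a device from
\cite{Zem21}. Our deformations are systems of higher homotopies in the sense of
Shamash and Eisenbud \cite{Eis80}, and they resemble the $y$-ification of
Gorsky and Hogancamp \cite{GH22}. The use of extra basepoints to produce such
homotopies is familiar from grid homology \cite{MOS09} and from curved link
Floer complexes \cite{Zem19}.

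Algebraic rigidity was used by Y.~Liu \cite{Liu17} to determine surgeries on
two-component L-space links. Chen, Zemke and Zhou \cite{CZZ26} determine the
surgery modules of those links, given a $U$-equivariant model. We do not need
such a model. The L-space property alone cannot suffice for more components,
since the complex of the Borromean rings is not formal \cite{HSZ26}.

\subsection{Structure of the paper}

Section~\ref{sec:algebra} contains the algebra. Section~\ref{sec:lattice}
recalls the lattice complex and the surgery formula.
Section~\ref{sec:deform} constructs the deformation. We prove
Theorem~\ref{thm:main} in Section~\ref{sec:equivalence}, and deduce formality
in Section~\ref{sec:Lspace}.

\section{Algebraic background}\label{sec:algebra}

Let $V=\{1,\dots,n\}$. We write $\one_I\in\Z^V$ for the indicator vector of
$I\subseteq V$, and set
\[
R=\F[\sU_i,\sV_i:i\in V],\qquad U_i=\sU_i\sV_i,\qquad
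S=R/(U_i+U_j: i,j\in V).
\]
The common image of the $U_i$ in $S$ is called $U$. The Alexander grading is
given by $A(\sV_i)=-A(\sU_i)=\one_i$, and the Maslov grading by
$\gr_w(\sU_i)=-2$ and $\gr_w(\sV_i)=0$. Unless we say otherwise, \emph{graded}
refers to $A$, and $N(s)$ is the part of $N$ in Alexander grading $s$.

\subsection{Curved complexes}

Take a variable $t_e$ with $A(t_e)=0$ for each edge $e$ of $\Gamma$, and put
\[
\kk=\F[[t_e: e\text{ an edge}]],\qquad W=\sum_{e=ij}t_e(U_i+U_j).
\]
Let $R'$ be a localization of $R$ at some of its variables. A \emph{curved
complex} over $R'$ is a finitely generated free graded $R'\otimes\kk$-module
$C$, with an endomorphism $\partial$ that preserves $A$ and satisfies
$\partial^2=W$. Morphisms preserve $A$ and commute with $\partial$. Setting all
$t_e=0$ gives a chain complex $\bar C$. A morphism $f$ is a \emph{weak
equivalence} if $\bar f$ is a homotopy equivalence.

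Suppose $N$ is a graded $R'$-module on which all the $U_i$ agree, or a bounded
complex of such modules. Put $N[[t]]=\bigoplus_s N(s)[[t]]$, and let
\[
\langle C,N\rangle=\{\text{$R'\otimes\kk$-linear maps }C\to N[[t]]
\text{ preserving }A\}.
\]
Since $W$ annihilates $N[[t]]$, the usual differential on
$\langle C,N\rangle$ squares to zero.

\begin{lem}\label{lem:weak}
A weak equivalence $C\to C'$ induces a quasi-isomorphism
$\langle C',N\rangle\to\langle C,N\rangle$.
\end{lem}

\begin{proof}
The filtration by order of vanishing in $t$ is complete. The associated graded
complex of $\langle C,N\rangle$ is $\Hom_{R'}(\bar C,N)(0)\otimes\F[t]$, and
on these complexes the map is a homotopy equivalence.
\end{proof}

The next lemma is a form of the uniqueness of higher homotopies.

\begin{lem}\label{lem:unique}
Let $P$ and $P'$ be finitely generated free graded modules over
$R[u]=R[u_1,\dots,u_n]$, where $A(u_k)=0$. Suppose they carry a further
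$\Z$-valued degree, for which $\deg R=0$ and $\deg u_k=-2$. Suppose each has an
endomorphism $\partial$ of degree $-1$ that preserves $A$, and that both square
to the same element of $R[u]$. If $P/(u)$ and $P'/(u)$ are free resolutions of
the same graded $R$-module $N$, then $P$ and $P'$ are homotopy equivalent.
\end{lem}

\begin{proof}
Filter the chain complex $\Hom_{R[u]}(P,P')$ by powers of the ideal $(u)$. This
filtration is finite in each degree. The homology of its $r$-th graded piece is
a sum of groups $\Ext^j_R(N,N)$, placed in degrees $-j-2r$. Hence
$(u)\Hom(P,P')$ has no homology in degrees $\geq-1$, and reduction modulo $u$
is a bijection $H_0\Hom(P,P')\to\Hom_R(N,N)$. The same holds for the pairs
$(P',P)$, $(P,P)$ and $(P',P')$, compatibly with composition and with $A$. So
the identity of $N$ lifts to mutually inverse homotopy equivalences.
\end{proof}

\subsection{The complex of a tree}

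For an edge $e=ij$, let $D_e$ be the free $R[t_e]$-module on $a,b,c,d$, with
\begin{equation}\label{eq:hopf}
\begin{aligned}
\partial a&=\sU_i b+\sV_j c, &\qquad \partial b&=t_e(\sV_i a+\sV_j d),\\
\partial d&=\sU_j b+\sV_i c, & \partial c&=t_e(\sU_j a+\sU_i d).
\end{aligned}
\end{equation}
Then $\partial^2=t_e(U_i+U_j)$. We set $A(b)=-A(c)=\frac12(\one_i+\one_j)$ and
$A(d)=-A(a)=\frac12(\one_i-\one_j)$. We also set $\deg a=\deg d=1$,
$\deg b=\deg c=0$ and $\deg t_e=-2$, so that $\deg\partial=-1$. Let $H_e$ be
the $S$-module generated by $b$ and $c$ with relations
$\partial a=\partial d=0$, and let $\pi_e\colon D_e\to H_e[t_e]$ be the
projection that kills $a$ and $d$. Define
\[
D=\bigotimes_e D_e,\qquad H=\bigotimes_e H_e,\qquad \pi=\bigotimes_e\pi_e,
\]
with tensor products over $R$. After extending scalars from $\F[t]$ to $\kk$,
we regard $D$ as a curved complex and $\pi$ as a cycle in
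$\langle D,H\rangle$.

At $t_e=0$, formula \eqref{eq:hopf} is the link Floer complex of the positive
Hopf link, with $a,b,c,d$ in Maslov gradings $-1,0,-2,-1$. The K\"unneth
formula \cite[Section 11]{OS08} therefore gives a $(\gr_w,A)$-graded homotopy
equivalence
\begin{equation}\label{eq:kunneth}
\CFL(L_\Gamma)\simeq \bar D .
\end{equation}
The Alexander gradings lie in
$\mathbb{H}=\prod_i\left(\Z+\frac12\operatorname{valence}(i)\right)$. Write
$\cut(I)$ for the number of edges with exactly one end in $I$.

\begin{lem}\label{lem:H}
The complex $\bar D$ is a free resolution of $H$. For $s\in\mathbb{H}$ we have
$H(s)\cong\F[U]$, with generator in Maslov grading
\[
h(s)=\min_{I\subseteq V}\Big(2\sum_{k\in I}s_k-\cut(I)\Big).
\]
In particular, every $\sU_i$ and $\sV_i$ acts injectively on $H$.
\end{lem}

\begin{proof}
This is clear for $n=1$. Otherwise let $i$ be a leaf, with edge $e=ij$, and use
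primes for $\Gamma-i$. The leading terms of $\partial a$ and $\partial d$ in
the variables $\sU_i,\sV_i$ are $\sU_ib$ and $\sV_ic$. So over
$\F[\sU_j,\sV_j]$ the differential of the Hopf complex is a split injection
from degree $1$ to degree $0$, and its cokernel is free on the elements
$\sV_i^kb$ and $\sU_i^kc$ with $k\geq0$. By induction $\bar D$ is a resolution,
and $H=\bigoplus_{k\geq 0} (H'\sV_i^kb\oplus H'\sU_i^kc)$. Thus
$H(s)\cong\F[U]$, with generator in grading
\[
h'(s'-\tfrac12\one_j)\quad\text{if }s_i>0,\qquad
h'(s'+\tfrac12\one_j)+2s_i-1\quad\text{if }s_i<0 .
\]
These are the minima of the expression in the statement over $I\not\ni i$ and
over $I\ni i$, respectively. Adding $i$ to $I$ changes that expression by
$2s_i\pm1$, and $|2s_i|\geq1$. So in each case we have the minimum over all
$I$.
\end{proof}

\subsection{Extending maps from localizations}

Let $M\subseteq V$, and choose $x_i\in\{\sU_i,\sV_i\}$ for each $i\in M$.
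Consider the \v{C}ech complex
\[
\Cech_M=\bigotimes_{i\in M}\big(S\to S[x_i^{-1}]\big),
\]
together with the projection $\Cech_M\to S$ onto its first term.

\begin{prop}\label{prop:extend}
The map $\langle D,H\otimes\Cech_M\rangle\to\langle D,H\rangle$ is injective on
homology.
\end{prop}

\begin{proof}
Let $\cE_e=\Hom_{R[t_e]}(D_e,H_e[t_e])$, a complex of graded $S$-modules, and
put
\[
T_M=\Cech_M\otimes\bigotimes_e\cE_e .
\]
This complex is graded by $\deg$, where we place each $S[x_i^{-1}]$ in degree
$-1$. The complex $\langle D,H\otimes\Cech_M\rangle$ is the direct product of
the homogeneous pieces of $T_M(0)$, so we may work with $T_M(0)$ instead.

By induction on $|M|$, it suffices to show that
$T_{M\cup\{i\}}(0)\to T_M(0)$ is injective on homology when $i\notin M$. Up to
a shift, $T_{M\cup\{i\}}$ is the cone of $T_M\to T_M[x_i^{-1}]$. So we must
show that
\begin{equation}\label{eq:surj}
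T_M(0)\to T_M[x_i^{-1}](0)\quad\text{is surjective on homology.}
\end{equation}

Let $\eta_e\colon S\to\cE_e$ be the chain map sending $1$ to $\pi_e$. If
$e=ij$, then $\eta_e$ becomes a homotopy equivalence when $x_i$ is inverted. To
see this, assume by symmetry that $x_i=\sU_i$, and write $S'=S[\sU_i^{-1}]$.
Over $S'$ the complex $D_e$ has the basis
\[
a,\qquad b'=\sU_ib+\sV_jc,\qquad c,\qquad d'=\sU_ja+\sU_id,
\]
and the only nonzero differentials are $\partial a=b'$ and
$\partial c=t_ed'$. Moreover $H_e\otimes S'$ is free on $c$. Thus
$\cE_e\otimes S'$ is the sum of a contractible complex and
$S'[t_e]\xrightarrow{t_e}S'[t_e]$, and $\pi_e$ is the element $1$ of the
target. This proves the claim.

Now let $T'=\Cech_M\otimes\bigotimes_{e\not\ni i}\cE_e$. The maps $\eta_e$ for
$e\ni i$ give a commutative square
\[
\begin{array}{ccc}
T'(0)&\longrightarrow&T_M(0)\\
\downarrow&&\downarrow\\
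T'[x_i^{-1}](0)&\longrightarrow&T_M[x_i^{-1}](0)
\end{array}
\]
whose bottom arrow is a homotopy equivalence. The definition of $T'$ does not
involve the vertex $i$, so $T'=N\otimes_{\F[U]}\F[\sU_i,\sV_i]$ for a complex
$N$ concentrated in $A_i=0$. Both $\F[\sU_i,\sV_i]$ and
$\F[\sU_i,\sV_i,x_i^{-1}]$ equal $\F[U]$ in grading $A_i=0$. Hence the left
arrow is an isomorphism, and \eqref{eq:surj} follows.
\end{proof}

\section{Link lattice homology and the link surgery formula}\label{sec:lattice}

\subsection{The link lattice complex}

We recall the definitions of \cite[Section 4]{BLZ22}. Give the vertices in
$V_\uparrow$ arbitrary weights. Let $X_G\subseteq X_\Gamma$ be the plumbed
$4$-manifolds of $V_G$ and $V$. Let $v_i\in H_2(X_\Gamma)$ be the class of the
vertex $i$, put $v_I=\sum_{i\in I}v_i$, and let $\Lambda=(v_i\cdot v_j)$. Since
$Y$ is a rational homology sphere, the $V_G\times V_G$ block of $\Lambda$ is
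nonsingular. Let $\hat v_i$ be the orthogonal projection of $v_i$ to
$H_2(X_G;\mathbb{Q})$. Define $v_i^*,\mu_i^*\in H^2(X_\Gamma)$ by
$v_i^*(v_j)=v_i\cdot v_j$ and $\mu_i^*(v_j)=\delta_{ij}$. For a characteristic
class $K\in H^2(X_\Gamma)$, set
\[
2f(K,I)=K(v_I)+v_I\cdot v_I,\qquad g(K,E)=\min_{I\subseteq E}f(K,I).
\]

From now on $E$ denotes a set with $V_\uparrow\subseteq E\subseteq V$. The
complex $\LCFL(\Gamma,V_\uparrow)$ is $\prod_{K,E}\F[[U]]\cdot[K,E]$, with
\begin{equation}\label{eq:lattice}
\begin{aligned}
\partial[K,E]&=\sum_{j\in E\cap V_G}\Big(U^{g(K,E-j)-g(K,E)}[K,E-j]\\
&\qquad\qquad
+U^{f(K,\{j\})+g(K+2v_j^*,E-j)-g(K,E)}[K+2v_j^*,E-j]\Big),\\
\sU_i[K,E]&=U^{g(K-2\mu_i^*,E)-g(K,E)+1}[K-2\mu_i^*,E],\\
\sV_i[K,E]&=U^{g(K+2\mu_i^*,E)-g(K,E)}[K+2\mu_i^*,E]
\end{aligned}
\end{equation}
for $i\in V_\uparrow$. The generator $[K,E]$ belongs to the $\mathrm{Spin}^c$
structure determined by $K|_{X_G}$. Its gradings are
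\[
\gr_w[K,E]=2g(K,E)+\kappa(K,E),\qquad
A_i[K,E]=\tfrac12\big(K(v_i-\hat v_i)+v_{V_\uparrow}\cdot(v_i-\hat v_i)\big),
\]
where
\[
\kappa(K,E)=|E\cap V_G|+\tfrac14\big((K|_{X_G})^2-3\sigma(X_G)-2|V_G|\big).
\]
Here $|V_G|$ is the Euler characteristic of $X_G$ regarded as a cobordism from
$S^3$ to $Y$, as in \cite[Section 5.4]{BLZ22}. With this convention the
generator of $\mathit{HF}^-(S^3)$ has grading $0$.

We identify characteristic classes $K$ with points $s\in\mathbb{H}$ by
$2s_i=K(v_i)+v_V\cdot v_i$. Adding $2v_j^*$ or $2\mu_j^*$ to $K$ then adds
$\Lambda\one_j$ or $\one_j$ to $s$, and
\begin{equation}\label{eq:fs}
2f(K,I)=2\sum_{k\in I}s_k-\cut(I).
\end{equation}

\subsection{The link surgery formula}\label{sub:surgery}

Put $R_E=R[\sV_i^{-1}:i\notin E]$. For $m\in\Z^V$, let $\psi^m$ be the
automorphism
\[
\sU_i\mapsto U_i^{-m_i}\sU_i,\qquad \sV_i\mapsto U_i^{m_i}\sV_i
\]
of $\F[\sU_i^{\pm1},\sV_i^{\pm1}:i\in V]$. It fixes each $U_i$ and preserves
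$A$. A Heegaard link diagram is \emph{meridional} if each $w_i$ is joined to
$z_i$ by a short arc that crosses one $\beta$-curve, a meridian of the $i$-th
component, and no other curve.

The following is the surgery formula of \cite{MO25}, in the form proved in
\cite{Zem23}. It holds for all links, and we state it for $L_\Gamma$. Part (3)
is \cite[Corollary 9.2 and Theorem 10.8]{Zem23}.

\begin{thm}\label{thm:surgery}
An admissible meridional diagram of $L_\Gamma$ gives rise to finitely generated
free $(\gr_w,A)$-graded complexes $C_E$ over $R_E$, where $C_V$ is the link
Floer complex of the diagram, and to maps
\[
\Phi^{I,J}\colon C_E\to C_{E\setminus(I\cup J)}
\]
for disjoint $I,J\subseteq E\cap V_G$, where $\Phi^{\emptyset,\emptyset}$ is
the differential. They have the following properties.
\begin{enumerate}
\item We have $\Phi^{I,J}(rx)=\psi^{\one_J}(r)\Phi^{I,J}(x)$, and $\Phi^{I,J}$
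raises $A$ by $\Lambda\one_J$. The sum $\Phi$ of all these maps satisfies
$\Phi^2=0$.
\item The maps $\Phi^{\{i\},\emptyset}$ and $\Phi^{\emptyset,\{i\}}$ become
homotopy equivalences when $\sV_i$, respectively $\sU_i$, is inverted in the
source. The first preserves $\gr_w$.
\item The complex
\[
\mathbf{C}=\Big(\prod_{E,s}C_E(s)\otimes_{\F[U_1,\dots,U_n]}
\F[[U_1,\dots,U_n]],\ \Phi\Big)
\]
is homotopy equivalent over $\mathbf{R}_\ell$ to $\bCFL(Y,L)$. Give $C_E(s)$
the $\mathrm{Spin}^c$ structure and Alexander grading of $[K,E]$, and add
$\kappa(K,E)$ to its Maslov grading. Then $\Phi$ has Maslov degree $-1$, and
the equivalence respects $\mathrm{Spin}^c$ structures and both gradings.
\end{enumerate}
\end{thm}

In the reference the Alexander grading takes the form
$s_i-\frac12(K(\hat v_i)+v_V\cdot\hat v_i)$. This equals $A_i[K,E]$ because
$v_j\cdot(v_i-\hat v_i)=0$ for $j\in V_G$.

We also use one feature of the construction \cite[Section 3]{Zem23}. The
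complex is obtained by pairing the \emph{fixed} curves $\boldsymbol\alpha$ with
a twisted complex of $\beta$-curves carrying local systems. Thus $\Phi$ counts
holomorphic polygons with exactly one side on $\mathbb{T}_\alpha$, and
$\Phi^2=0$ is the $A_\infty$-relation for these polygons.

\subsection{The homology of the surgery hypercube}

Let $Z=\bigoplus_{E,s}H_*(C_E(s))$, with the differential $\delta$ induced by
the maps $\Phi^{I,J}$ with $|I\cup J|=1$. Let $\mathbf{Z}$ be its completion,
formed and graded in the same way as $\mathbf{C}$.

\begin{prop}\label{prop:lattice}
The complexes $\mathbf{Z}$ and $\LCFL(\Gamma,V_\uparrow)$ are isomorphic,
compatibly with module structures, $\mathrm{Spin}^c$ structures and both
gradings.
\end{prop}

\begin{proof}
By \eqref{eq:kunneth} and Theorem~\ref{thm:surgery}(2), we have
$H_*(C_E)=H[\sV_i^{-1}:i\notin E]$. Let $s_i\to\infty$ for $i\notin E$ in
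Lemma~\ref{lem:H}, and use \eqref{eq:fs}. We find that $H_*(C_E(s))$ is a copy
of $\F[U]$ with generator in internal Maslov grading $2g(K,E)$. Sending this
generator to $[K,E]$ preserves all gradings.

Each component of $\delta$, $\sU_i$ or $\sV_i$ is an injective map between two
copies of $\F[U]$, of Maslov degree $-1$, $-2$ or $0$ respectively. The
formulas \eqref{eq:lattice} give nonzero maps between the same copies. They
have the same degrees, as one sees from
$((K+2v_j^*)|_{X_G})^2-(K|_{X_G})^2=8f(K,\{j\})$. A nonzero homogeneous map
$\F[U]\to\F[U]$ is determined by its degree, so the maps agree.
\end{proof}

\section{Deforming the link surgery complex}\label{sec:deform}

\subsection{A diagram with three sets of basepoints}

In a Heegaard link diagram, let $\sA_k$ and $\sB_k$ be the components of
$\Sigma\setminus\boldsymbol\alpha$ and $\Sigma\setminus\boldsymbol\beta$ that
contain $w_k$ and $z_k$. For a link in $S^3$ these domains span
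$\pi_2(\xs,\xs)$, and each has Maslov index $2$.

\begin{lem}\label{lem:diagram}
There is a Heegaard diagram of $L_\Gamma$ with extra points $p_1,\dots,p_n$
that has the following properties.
\begin{enumerate}
\item We have $p_k\in\sB_k\cap\sA_{\nu(k)}$ for an $n$-cycle $\nu$.
\item The generators form the set $\prod_{i=2}^n\{a_i,b_i,c_i,d_i\}$, up to
coordinates common to all of them. Let $|\xs|$ be the number of coordinates of
$\xs$ of type $a$ or $d$. Then every $\phi\in\pi_2(\xs,\ys)$ satisfies
$\mu(\phi)-2\sum_kn_{p_k}(\phi)=|\xs|-|\ys|$.
\item For $i\geq2$ there are embedded bigons from $a_i$ to $b_i$ and from $d_i$
to $c_i$, which we call \emph{lenses}. Their only marked points are $w_i$ and
$z_i$ respectively. The lenses are pairwise disjoint, and their interiors meet
no $\alpha$-curve.
\item Isotopies and handleslides of the $\beta$-curves in the complement of the
$w_k$ and $z_k$ make the diagram meridional.
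\end{enumerate}
\end{lem}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.1]
\draw[gray,dashed] (0,0) circle (1.5);
\draw[red,thick] (140:1.8) arc (140:220:1.8) arc (220:400:0.3)
  arc (220:140:1.2) arc (320:500:0.3);
\draw[blue,thick] (-140:1.92) arc (-140:140:1.92) arc (140:320:0.42)
  arc (140:-140:1.08) arc (40:220:0.42);
\foreach \ang in {105,140,180,220} \fill (\ang:1.5) circle (0.045);
\fill (0,0) circle (0.045);
\node at (0.3,0) {$z_j$};
\node at (96:1.68) {$p$};
\node at (140:2.25) {$w_i$};
\node at (220:2.25) {$z_i$};
\node at (180:2.05) {$p'$};
\node[red] at (180:0.92) {$\alpha_i$};
\node[blue] at (0:2.2) {$\beta_i$};
\end{tikzpicture}
\caption{Adding a leaf. The dashed circle is $\partial\Delta$. Older
$\alpha$-curves, which may cross $\beta_i$, are not drawn.}
\label{fig:leaf}
\end{figure}

\begin{proof}
Number the vertices so that each $i\geq2$ has exactly one neighbor $j<i$. Start
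with a sphere containing $w_1,z_1,p_1$ and no curves. We add the vertices in
order, as in Figure~\ref{fig:leaf}.

To add $i$, let $p=p_j$. Thicken an arc in $\sB_j$ from $p$ to $z_j$ to a thin
disk $\Delta$, with $p$ on its boundary and $z_j$ in its interior. We take
$\Delta$ to contain no other marked point and no point of
$\boldsymbol\alpha\cap\boldsymbol\beta$. Choose a short arc of
$\partial\Delta\setminus\{p\}$ in the same elementary region as $p$. Call its
ends $w_i$ and $z_i$, and its midpoint $p'$. Let $\alpha_i$ bound a thin
neighborhood $\sA_i$ of the short arc, and let $\beta_i$ bound a thin
neighborhood $\sB_i$ of the complementary arc.

The new link component is a perturbation of $\partial\Delta$. Since $\Delta$
meets the old link only at $z_j$, it is a meridian of the $j$-th component. We
name the two ends so that the clasp is positive. Rename $p$ as $p_i$ and $p'$
as $p_j$. This inserts $i$ after $j$ in the cycle $\nu$, so (1) holds.

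The disks $\sA_i$ and $\sB_i$ meet in two lenses, whose corners we label as in
(3). The disk $\sA_i$ lies in the old region of $p$, so it is disjoint from the
old lenses, and (3) holds. Since $\alpha_i$ meets only $\beta_i$, a new
generator is an old generator together with one of the four corners.

The quantity $\mu-2\sum_kn_{p_k}$ vanishes on every $\sA_k$ and $\sB_k$, so it
depends only on $\xs$ and $\ys$. It therefore suffices to check (2) on enough
classes to connect all generators. The part of $\Delta$ outside
$\sA_i\cup\sB_i$ is a third bigon, which meets each new lens diagonally at a
corner. So it runs from $a_i$ to $c_i$ or from $d_i$ to $b_i$. All three bigons
have index $1$ and contain no $p_k$, as required. Next consider an old domain
with multiplicity $m$ at $p$, and keep the new coordinate fixed. By the formula
$\mu=e+n_{\xs}+n_{\ys}$ of \cite{Lip06}, its index grows by $2m$, while
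$\sum_kn_{p_k}$ grows by $m$. This proves (2).

When all vertices have been added, stabilize the diagram once next to each
$p_k$. This does not affect (1)--(3), and it puts one tube in each $\sA_k$,
with a $\beta$-curve as its belt circle. Slide the two feet of this tube inside
$\sA_k$, dragging the new $\alpha$-curve along, until they lie next to $w_k$
and $z_k$. The result is meridional. Up to diffeomorphism only the
$\beta$-curves have changed, and each passage of a foot across a $\beta$-curve
is a handleslide over the belt circle. This proves (4).
\end{proof}

A periodic domain that misses all $w_k$ has the form
$\sum m_k(\sA_k-\sB_k)$, and its multiplicity at $p_k$ is $m_{\nu(k)}-m_k$.
Since $\nu$ is an $n$-cycle, we obtain:
\begin{equation}\label{eq:periodic}
\text{a periodic domain with all $n_{w_k}=0$ and all $n_{p_k}\geq0$ is zero.}
\end{equation}
In particular, the diagram is admissible.

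\subsection{The deformed link Floer complex}

Let $P$ be the free $R[u]$-module on the generators of this diagram, with
\[
\partial\xs=\sum_{\ys}\sum_{\substack{\phi\in\pi_2(\xs,\ys)\\ \mu(\phi)=1}}
\#\widehat{\mathscr{M}}(\phi)\prod_k
u_k^{n_{p_k}(\phi)}\sU_k^{n_{w_k}(\phi)}\sV_k^{n_{z_k}(\phi)}\cdot\ys .
\]
For $n>1$, the boundary degenerations with domain $\sA_k$, and those with
domain $\sB_k$, each have count $1$ modulo $2$ \cite[Theorem 5.5]{OS08}. Hence
\begin{equation}\label{eq:curvature}
\partial^2=\sum_k(u_k+u_{\nu^{-1}(k)})U_k=\sum_ku_k(U_k+U_{\nu(k)}).
\end{equation}
For $n=1$ all three expressions vanish.

Since $\Gamma$ is a tree, the right side is uniquely of the form
$\sum_{e=ij}t_e(U_i+U_j)$ with each $t_e$ a linear form in $u$. These $n-1$
forms span the same space as the forms $u_k+u_{\nu^{-1}(k)}$, and that space
has basis $u_2+u_1,\dots,u_n+u_1$. So we may regard $\F[t]$ as a subring of
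$\F[u]$, and \eqref{eq:curvature} reads $\partial^2=W$. Setting $u_1=1$ makes
each $u_k$ a unit of $\kk$ with constant term $1$. In this way
$P_\kk=P\otimes_{\F[u]}\kk$ is a curved complex.

\begin{prop}\label{prop:model}
The curved complexes $P_\kk$ and $D$ are homotopy equivalent.
\end{prop}

\begin{proof}
Put $\deg\xs=|\xs|$ and $\deg u_k=-2$. Then $\deg\partial=-1$ by
Lemma~\ref{lem:diagram}(2). By Lemmas~\ref{lem:unique} and \ref{lem:H}, it
suffices to show that $P/(u)$ is a resolution of $H$. Write $\partial_0$ for
its differential, which counts the disks that miss every $p_k$.

We first prove exactness in positive degrees. Let $\omega(\phi)$ be the sum of
the multiplicities of $\phi$ in the elementary regions outside the lenses. The
elements $(\text{monomial})\cdot\xs$ form an $\F$-basis of $P/(u)$, and the
classes missing every $p_k$ form the edges of a graph on this basis. By
\eqref{eq:periodic}, the signed sum of the domains around any loop in this
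graph is zero. So $\omega$ is the coboundary of a function on the basis. As
$\omega\geq0$ on holomorphic disks, this function filters $P/(u)$. The
filtration is finite in each $(\gr_w,A)$-grading.

The associated graded differential counts disks supported in the lenses. Such a
domain has corners only at coordinates of generators, so its multiplicity is
constant on each lens. If its index is $1$, it is therefore a single lens,
which has a unique holomorphic representative. The associated graded complex is
thus
\[
\bigotimes_{i=2}^n\Big(\big(Ra_i\xrightarrow{\sU_i}Rb_i\big)\oplus
\big(Rd_i\xrightarrow{\sV_i}Rc_i\big)\Big).
\]
This is a sum of Koszul complexes on sets of distinct variables, so it is exact
in positive degrees. Hence $P/(u)$ is a resolution of some graded module $N$.

To identify $N$, set every $u_k=1$ instead. This gives $\CFL(L_\Gamma)$, with
differential $\partial_0$ plus terms that raise $|\xs|$. Since $|\xs|\geq0$,
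the projection to $N$ is still a chain map. Its kernel is still acyclic: the
lowest part of a cycle in the kernel is $\partial_0y$ for some $y$, and adding
$\partial y$ raises the lowest degree. So $N\cong\HFL(L_\Gamma)$, which is $H$
by \eqref{eq:kunneth}.
\end{proof}

\subsection{The deformed surgery complex}\label{sub:cells}

Tile $\R^{V_G}$ by unit cubes. Its cells are the sets
$q=m+[0,1]^{E\cap V_G}$ with $m\in\Z^{V_G}\subseteq\Z^V$. Given such a cell,
put $R_q=\psi^{-m}(R_E)$. Let $\bar C_q$ be a copy of $C_E$, with Alexander
grading lowered by $\Lambda m$, on which $r\in R_q$ acts as $\psi^m(r)$.

The faces of $q$ correspond to the pairs $(I,J)$ of
Theorem~\ref{thm:surgery}: the face $q'$ has data
$(m+\one_J,E\setminus(I\cup J))$. We have $R_q\subseteq R_{q'}$, and
$\Phi^{I,J}$ becomes an $R_q$-linear map
$\bar\Phi_{q,q'}\colon\bar C_q\to\bar C_{q'}$ that preserves $A$. For a
top-dimensional cube $Q$, we identify $R_Q$ with $R$ by $\psi^m$. The rings of
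the two facets of $Q$ in direction $i$ are then $R[\sV_i^{-1}]$ and
$R[\sU_i^{-1}]$.

We take the meridional diagram in Theorem~\ref{thm:surgery} to be one provided
by Lemma~\ref{lem:diagram}(4).

\begin{prop}\label{prop:deform}
Let $C_q=\bar C_q\otimes\kk$. There are $R_q\otimes\kk$-linear maps
$\Phi_{q,q'}\colon C_q\to C_{q'}$ for $q'\subseteq q$, preserving $A$ and
reducing to $\bar\Phi_{q,q'}$ at $t=0$, with the following properties.
\begin{enumerate}
\item The sum $\sum_{q'\subseteq q''\subseteq q}\Phi_{q'',q'}\Phi_{q,q''}$ is
$W$ if $q'=q$, and is zero otherwise.
\item For each top-dimensional cube $Q$ there is a weak equivalence
$D\to C_Q$, after a shift of the Alexander grading.
\end{enumerate}
\end{prop}

\begin{proof}
In the diagram of Lemma~\ref{lem:diagram}, choose an arc
$\lambda_k\subseteq\sB_k$ from $w_k$ to $p_k$. We keep these arcs fixed when
the $\beta$-curves change. To a class $\phi$ of polygons with one side on
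$\mathbb{T}_\alpha$, assign the weight
\[
\wt(\phi)=\prod_ku_k^{\partial_\alpha\phi\,\cdot\,\lambda_k}\in\kk^\times .
\]
We choose the sign of the intersection number so that the exponent is
$n_{p_k}(\phi)-n_{w_k}(\phi)$ for domains in the original diagram. In
particular $\wt(\sA_k)=u_{\nu^{-1}(k)}/u_k$.

Count the same polygons as in the definition of $\Phi$, with these additional
weights, and call the result $\Phi_{\wt}$. The one-dimensional moduli spaces in
the proof of $\Phi^2=0$ have three kinds of ends.
\begin{itemize}
\item A polygon breaks into two polygons, each with a side on
$\mathbb{T}_\alpha$. Weights are multiplicative, so these ends give
$\Phi_{\wt}^2$.
\item A polygon with only $\beta$-sides breaks off. For each fixed remaining
polygon these ends cancel, by the twisted complex relation. They still cancel
with weights, since the weight depends only on the remaining polygon.
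\item A boundary degeneration is attached to a constant strip. Those on the
$\beta$-side contribute $\sum_kU_k$, and those on the $\alpha$-side contribute
$\sum_k\wt(\sA_k)U_k$. (If $n=1$, neither contributes, and all weights are
$1$.)
\end{itemize}
Hence $\Phi_{\wt}^2=\sum_k(1+u_{\nu^{-1}(k)}/u_k)U_k$. The Alexander shifts
$\Lambda\one_J$ are distinct, so this identity splits into one identity for
each pair $(I,J)$.

Write the components of $\Phi_{\wt}$ as matrices over the rings
$R_{q'}\otimes\kk$, as we did for $\Phi$. In all of these matrices, substitute
$u_k\sU_k$ for $\sU_k$, where $\sU_k$ is the variable of the Laurent ring
containing every $R_{q'}$. This multiplies each monomial by a unit of $\kk$. So
it preserves all the rings and changes nothing at $t=0$. We take the resulting
maps as the $\Phi_{q,q'}$. The curvature has become \eqref{eq:curvature}, which
proves (1).

For (2), first apply the same procedure to the link Floer differential of the
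original diagram, at the cube $Q=m+[0,1]^{V_G}$. Under the identification
$R_Q\cong R$, a disk $\phi\in\pi_2(\xs,\ys)$ is then counted with coefficient
\[
\prod_ku_k^{\,n_{p_k}+m_k(n_{w_k}-n_{z_k})}\,\sU_k^{n_{w_k}}\sV_k^{n_{z_k}} .
\]
We have $n_{w_k}-n_{z_k}=A_k(\ys)-A_k(\xs)$. So multiplying each generator
$\xs$ by $\prod_ku_k^{m_k(A_k(\xs)-A_k(\xs_0))}$, for a fixed generator
$\xs_0$, identifies this curved complex with $P_\kk$. By
Proposition~\ref{prop:model} it is homotopy equivalent to $D$.

Finally, the homotopy equivalences for the $\beta$-moves of
Lemma~\ref{lem:diagram}(4) also count polygons with one side on
$\mathbb{T}_\alpha$. With the same weights and substitution they become
morphisms of curved complexes, by the same count of ends. At $t=0$ they are the
original maps, so they are weak equivalences.
\end{proof}

\section{The equivalence with link Floer homology}\label{sec:equivalence}

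\subsection{Extending over one cube}

Put $Z_q=H_*(\bar C_q)$. Let $q'$ be a facet of $q$. By
Theorem~\ref{thm:surgery}(2),
\begin{equation}\label{eq:facet}
\Phi_{q,q'}\colon R_{q'}\otimes_{R_q}C_q\to C_{q'}
\quad\text{is a weak equivalence.}
\end{equation}
So the induced map $\delta_{q,q'}\colon Z_q\to Z_{q'}$ is localization at one
variable, and it is injective by Lemma~\ref{lem:H}. These maps commute around
squares, by Proposition~\ref{prop:deform}(1).

For a union $\cX$ of closed top-dimensional cubes, define
\[
\cM(\cX)=\prod_{q'\subseteq q\subseteq\cX}\langle C_q,Z_{q'}\rangle .
\]
We view an element as a matrix $F=(F_{q,q'})$, and give $\cM(\cX)$ the
differential $F\mapsto\delta F+F\Phi$. Its square is $F\mapsto FW=0$. If
$\cX\subseteq\cX'$, restriction is a surjective chain map
$\cM(\cX')\to\cM(\cX)$.

\begin{lem}\label{lem:cube}
Let $Q\not\subseteq\cX$ be a top-dimensional cube. Suppose that
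$Q\cap\cX=\bigcup_{i\in M}Q_i$, where $M\subseteq V_G$ and $Q_i$ is one of the
two facets of $Q$ in direction $i$. Let $\cK$ be the kernel of
$\cM(\cX\cup Q)\to\cM(\cX)$. Then the map
\[
\cK\to\langle C_Q,Z_Q\rangle,\qquad F\mapsto F_{Q,Q},
\]
is injective on homology. If $M=\emptyset$, it is a quasi-isomorphism.
\end{lem}

\begin{proof}
Let $x_i$ be the variable that is inverted on $Q_i$. For $J\subseteq M$ put
$Q_J=Q\cap\bigcap_{i\in J}Q_i$. The modules $Z_{Q_J}$ and the maps $\delta$
between them form the complex $Z_Q\otimes\Cech_M$. An element of $\cK$ has
$F_{q,q'}=0$ whenever $q\subseteq\cX$. So keeping only the entries $F_{Q,Q_J}$
defines a chain map
\begin{equation}\label{eq:toCech}
\cK\to\langle C_Q,Z_Q\otimes\Cech_M\rangle .
\end{equation}

We claim that it is a quasi-isomorphism. Filter both sides by $\dim q'$. The
associated graded complex of $\cK$ has one summand for each face $q'$ of $Q$,
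namely
\[
\bigoplus_{q'\subseteq q\subseteq Q,\ q\not\subseteq\cX}
\langle C_q,Z_{q'}\rangle .
\]
This is a hypercube of chain complexes. It has one direction for each facet of
$Q$ that contains $q'$ and is not one of the $Q_i$. Its edge maps are
quasi-isomorphisms, by \eqref{eq:facet} and Lemma~\ref{lem:weak}. So it is
acyclic unless it has dimension zero. That happens exactly when $q'=Q_J$ for
some $J\subseteq M$, and then the summand is $\langle C_Q,Z_{Q_J}\rangle$. This
proves the claim.

By Proposition~\ref{prop:deform}(2) and Lemma~\ref{lem:weak}, the map
$\langle C_Q,Z_Q\otimes\Cech_M\rangle\to\langle C_Q,Z_Q\rangle$ is identified
on homology with the map of Proposition~\ref{prop:extend}. It is therefore
injective on homology, and it is the identity when $M=\emptyset$. Composing
with \eqref{eq:toCech} proves the lemma.
\end{proof}

\begin{prop}\label{prop:global}
There is a cycle $F\in\cM(\R^{V_G})$ such that every
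$\bar F_{q,q}\colon\bar C_q\to Z_q$ induces the identity on homology.
\end{prop}

\begin{proof}
List the cubes $m+[0,1]^{V_G}$ in order of nondecreasing $\sum_i|m_i|$. If the
cube at $m$ meets an earlier cube at $m'$, then $|m'_i|<|m_i|$ for some $i$.
Their intersection then lies in the facet in direction $i$ that faces the first
cube. Conversely, each such facet is shared with an earlier cube. So each cube
$Q$ meets the union $\cX$ of its predecessors as in Lemma~\ref{lem:cube}, with
$M=\{i:m_i\neq0\}$.

For the first cube, Lemma~\ref{lem:cube} and
Proposition~\ref{prop:deform}(2) give a quasi-isomorphism
$\cM(Q)\to\langle D,H\rangle$. Choose a cycle in the class corresponding to
$\pi$. Then $\bar F_{Q,Q}$ induces the identity.

For a later cube, the map of Lemma~\ref{lem:cube} factors through
$\cM(\cX\cup Q)$. Hence $\cK\to\cM(\cX\cup Q)$ is injective on homology, and
the connecting homomorphism of
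\[
0\to\cK\to\cM(\cX\cup Q)\to\cM(\cX)\to0
\]
vanishes. So every cycle in $\cM(\cX)$ extends to a cycle in $\cM(\cX\cup Q)$.
Continuing through the list defines $F$.

Let $f_q$ be the endomorphism of $Z_q$ induced by $\bar F_{q,q}$. For a facet
$q'$ of $q$, the cycle condition gives
$\delta_{q,q'}f_q=f_{q'}\delta_{q,q'}$. Since $\delta_{q,q'}$ is an injective
localization map, $f_q$ is the identity if and only if $f_{q'}$ is. The tiling
is connected, so every $f_q$ is the identity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Choose a representative $s^0$ of each coset of
$\Lambda\Z^{V_G}+\Z^{V_\uparrow}$ in $\mathbb{H}$. Since $Y$ is a rational
homology sphere, every $s\in\mathbb{H}$ is uniquely of the form
$s^0+\Lambda m+r$ with $m\in\Z^{V_G}$ and $r\in\Z^{V_\uparrow}$. By the
definitions in Section~\ref{sub:cells}, we therefore have identifications of
complexes
\[
\bigoplus_{E,s}C_E(s)=\bigoplus_{s^0,q,r}\bar C_q(s^0+r),\qquad
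Z=\bigoplus_{s^0,q,r}Z_q(s^0+r).
\]

Take $F$ from Proposition~\ref{prop:global} and set $t=0$. This gives a chain
map $\bar F$ from the first complex to the second, linear over
$R_\ell[U_j:j\in V_G]$. It preserves $s^0$ and $r$, which determine the
$\mathrm{Spin}^c$ structure and the Alexander grading of
Theorem~\ref{thm:surgery}(3). Replace $\bar F$ by its homogeneous part of
degree zero for the Maslov grading of that theorem. This is still a linear
chain map, and it still induces the identity on each $H_*(C_E(s))$.

For fixed $s^0$ and $q$, the sums over $r$ are finitely generated modules over
$R_\ell[U_j:j\in V_G]$. The complexes $\mathbf{C}$ and $\mathbf{Z}$ are the
direct products of the completions of these modules. Each cell is a face of
finitely many cells, so $\bar F$ extends to an $\mathbf{R}_\ell$-linear chain
map $\mathbf{C}\to\mathbf{Z}$. Completion of finitely generated modules is
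exact, and so are direct products. Hence this map is a quasi-isomorphism on the
graded pieces of the finite filtration by $|E|$, and so is a quasi-isomorphism.

By Theorem~\ref{thm:surgery}(3) and Proposition~\ref{prop:lattice}, the
composite
\[
\bCFL(Y,L)\simeq\mathbf{C}\to\mathbf{Z}\cong\LCFL(\Gamma,V_\uparrow)
\]
is the required map. Finally, over an algebra defined over a field, every
quasi-isomorphism of $A_\infty$-modules is a homotopy equivalence
\cite[Section 4]{Kel01}. \qed

\section{Plumbed L-space links}\label{sec:Lspace}

We close by recovering the main application in \cite{BLZ22}, following the idea
used there. We take the L-space link condition in the form that
$\HFL(Y,L,\mathfrak{s})$ is a copy of $\F[U]$ in each Alexander grading. This
is how the large surgery formula \cite{MO25} expresses the condition that all
large surgeries are L-spaces.

\begin{cor}[{\cite[Theorem 1.2]{BLZ22}}]\label{cor:formal}
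Let $L$ be a plumbed L-space link in a rational homology sphere $Y$. Then
$\CFL(Y,L)$ is homotopy equivalent, as an $A_\infty$-module over $R_\ell$, to
the ordinary module $\HFL(Y,L)$, and hence to any free resolution of it.
\end{cor}

\begin{proof}
Both complexes in Theorem~\ref{thm:main} are the direct products of their
$(\gr_w,A)$-homogeneous pieces. Taking direct sums instead gives a
quasi-isomorphism $\CFL(Y,L,\mathfrak{s})\to B$, where $B$ is a complex of
$R_\ell$-modules with homological degree $|E|$. In each Alexander grading the
homology of $B$ is $\F[U]$, which is indecomposable and so lies in a single
degree. The variables $\sU_i$ and $\sV_i$ act injectively on homology and
preserve $|E|$. So this degree is the same number $r$ in all Alexander
gradings. The subcomplex
\[
B'=(\cdots\to B_{r+2}\to B_{r+1}\to\ker\partial|_{B_r})
\]
then gives $R_\ell$-linear quasi-isomorphisms $B\leftarrow B'\to H_r(B)$.
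\end{proof}

\end{document}
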